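Claude

*Autonomous unpublished manuscript*

**No plateau in the fraction of peaked samples of the Edwards-Anderson spin glass:** Yucesoy, Katzgraber, and Machta [1] report three trends with system size in the three-dimensional Edwards-Anderson (EA) model. The peak of the averaged overlap distribution at $q_{\rm EA}$ sharpens, the averaged weight $I(q_0)$ in $|q|<q_0$ stays constant, and the fraction $\Delta(q_0,\kappa)$ of samples with a peak above $\kappa$ in that window levels off. They read the last trend as evidence against replica symmetry breaking (RSB). Billoire *et al.* [2] assume RSB, assume that all peaks sharpen at the same rate, and predict that $\Delta$ grows as a function of $[P(q_{\rm EA})/\kappa]^{I(q_0)}$. The Reply [3] finds that this prediction does not fit the data and concludes again that the EA model does not look mean-field-like. Later numerical studies [4–6] did not settle the dispute.

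Here we prove that the three trends cannot all persist: in the limit, the first two force $\Delta\to1$. We also prove a power law of the type proposed in Ref. [2] as an inequality at every size and temperature, with an optimal exponent. Neither result assumes RSB or perturbs the Hamiltonian.

Let $\mathcal H_J(S)=-\sum_{\langle ij\rangle}J_{ij}S_iS_j$ for $N$ Ising spins on any finite graph. The couplings are independent centered Gaussians with arbitrary positive variances. We use only that each has an even log-concave density. This includes the EA model of Ref. [1] and the Sherrington-Kirkpatrick (SK) model. Write $\mu_J$ for the Gibbs measure at $T>0$, $Z_J$ for the partition function, and $[\cdot]_{\rm av}$ for the disorder average. With $q(S,S')=N^{-1}\sum_iS_iS_i'$, let

$$X_J(B)=\mu_J^{\otimes2}\{q(S,S')\in B\}$$

be the weight that a sample gives to a set $B$ of overlaps.

We consider two kinds of histogram of the window $(-q_0,q_0)$. In the *raw* histogram the bins are the allowed values of $q$ and the width is $w=2/N$. In a *coarse* histogram they are $2n$ intervals of length $w=q_0/n$. A bin $B$ has height $X_J(B)/w$, and

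$$\Delta_w(q_0,\kappa)={\rm Prob}\big[\max_BX_J(B)>\kappa w\big].$$

For the raw histogram we drop the subscript. This is the statistic of Ref. [1], since $X_J$ is symmetric under $q\to-q$.

**Theorem 1.** *Along a sequence of such models with $N\to\infty$, let the averaged law of $|q|$ converge weakly to $P$. Suppose that $P$ has an atom of weight $p>0$ at the largest point $q_{\rm EA}$ of its support. Let $q_0>0$ not be an atom of $P$, and put $I=P([0,q_0))$. If $I>0$, then*

$$\Delta(q_0,\kappa)\to1\quad\text{for every }\kappa>0.$$

*Moreover, for each $\eta>0$ there is $C=C(p,\eta)$ such that every fixed coarse histogram with $\kappa w\le1$ satisfies*

$$\limsup_{N\to\infty}\,[1-\Delta_w(q_0,\kappa)]\le C(\kappa w)^{\min(I,1/2)-\eta}.\tag{1}$$

*If $I=0$, then $\Delta_w\to0$ for every fixed coarse histogram.*

The hypotheses involve only the averaged distribution. The atom at $q_{\rm EA}$ is common to the droplet, chaotic pairs, and RSB pictures, and both sides of the dispute accept it [2,3].

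At finite size, let

$$I_\delta=\Big[\sum_BX_J(B)\,1\{X_J(B)\ge\delta\}\Big]_{\rm av}.$$

This is the part of $I(q_0)$ carried by bins of height at least $H=\delta/w$.

**Theorem 2.** *For every graph, every $T>0$, every $\delta>0$, and either kind of histogram,*

$$1-\Delta_w(q_0,\kappa)\le(e\kappa/H)^{I_\delta/2}.\tag{2}$$

*For each $\eta>0$ there is a constant $C$, depending only on $\delta$ and $\eta$, such that for $\kappa w\le1$*

$$1-\Delta_w(q_0,\kappa)\le C(\kappa w)^{\min(I_\delta,1/2)-\eta}.\tag{3}$$

By Eq. (2), if $\Delta$ stays below some $\Delta_*<1$, then peaks higher than $H$ carry an averaged weight $O(1/\log H)$, uniformly in $N$. We show at the end that the SK model attains the exponent in Eq. (1) whenever $I\le1/2$. That range includes the value $I(q_0)\approx0.067$ used in Ref. [3].

The closest rigorous results rest on the full Ghirlanda-Guerra identities. Under these identities, an atom at $q_{\rm EA}$ is known to yield countably many pure states [7]. The identities were recently proved for the SK model [8], but they are not known for the spin overlap of the unperturbed EA model in fixed dimension. We replace them by an entropy inequality.

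Two ingredients of that inequality are borrowed. The disorder is log-concave when conditioned on one replica, a fact used with the Brascamp-Lieb inequality by Aronow, Lopatto, Marinari, and Parisi [9] and in earlier work cited there. The passage from the Prékopa-Leindler inequality [10] to transport inequalities is due to Bobkov and Ledoux [11]. We know of no published bound of the form (1)–(3) for a short-range model.

*Entropy inequality.*— Let $\rho$ be the density of $J$, and let $\mathbf 1$ be the all-up configuration. Let $\pi$ be the law of the couplings with density

$$f(J)=2^N\rho(J)\,\mu_J(\mathbf 1).$$

The gauge transformation $J^S_{ij}=J_{ij}S_iS_j$ preserves $\rho$ and gives $\mu_{J^S}(S')=\mu_J(SS')$. Changing variables once for each $S$, we obtain

$$E_\pi\,g(J)=\Big[\sum_S\mu_J(S)\,g(J^S)\Big]_{\rm av}.\tag{4}$$

Thus $\pi$ is a probability measure, and gauge-invariant quantities such as $X_J$ have their usual law under $\pi$.

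Define $R_J(B)=\mu_J\{S:q(\mathbf 1,S)\in B\}$. Under $\pi$ this is the overlap distribution seen from one equilibrium configuration. If the function $g\ge0$ and the set of overlaps $A_J$ are gauge invariant, Eq. (4) gives

$$E_\pi[g\,R_J(A_J)]=[g\,X_J(A_J)]_{\rm av}.\tag{5}$$

Write $D(\nu\|\nu')=\sum\nu\log(\nu/\nu')$ for the relative entropy.

**Lemma.** *For every Borel set $K$ of couplings with $\pi(K)>0$,*

$$E_\pi\Big[\inf_{J'\in K}D(\mu_J\|\mu_{J'})\Big]\le\log\frac1{\pi(K)}.\tag{6}$$

*Proof.* For $0<t<1$ put $J_t=(1-t)J+tJ'$ and

$$D_t(J,J')=-\frac1t\log\sum_S\mu_J(S)^{1-t}\mu_{J'}(S)^t\ge0.$$

The Hamiltonian is linear in $J$, so $Z_{J_t}=Z_J^{1-t}Z_{J'}^te^{-tD_t}$. Since $\rho$ is log-concave,

$$f(J_t)\ge f(J)^{1-t}f(J')^te^{tD_t(J,J')}.$$

The Prékopa-Leindler inequality states that, for nonnegative measurable functions, $f(J_t)\ge f_0(J)^{1-t}f_1(J')^t$ for all $J,J'$ implies $\int f\ge(\int f_0)^{1-t}(\int f_1)^t$. Take $K$ compact, and set

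$$d_t(J)=\min_{J'\in K}D_t(J,J'),\qquad f_0=fe^{td_t/(1-t)},\qquad f_1=f1_K.$$

Together with Jensen's inequality, this gives

$$1\ge\big(E_\pi e^{td_t/(1-t)}\big)^{1-t}\pi(K)^t\ge e^{tE_\pi d_t}\,\pi(K)^t.$$

Hence $E_\pi d_t\le-\log\pi(K)$.

As $t\downarrow0$, $D_t$ increases to $D(\mu_J\|\mu_{J'})$. By Dini's theorem the convergence is uniform in $J'\in K$. Monotone convergence proves Eq. (6) for compact $K$. For general $K$, apply this to compact subsets whose measure tends to $\pi(K)$. The infimum over $K$ is no larger than that over a subset, and it is measurable because it is upper semicontinuous. ∎

Relative entropy decreases under coarse graining, and the entropy of a two-point law is at most $\log2$. Therefore

$$\nu'(A)\le s\quad\Longrightarrow\quad D(\nu\|\nu')\ge\nu(A)\log(1/s)-\log2.\tag{7}$$

For a fixed set $A$ of overlaps, Eqs. (5)–(7) with $K=\{R_J(A)\le s\}$ give

$$\pi[R_J(A)\le s]\le2s^{[X_J(A)]_{\rm av}},\qquad0<s\le1.\tag{8}$$

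*Proof of Theorem 2.*— Let $K$ be the set of unpeaked samples, so that $\pi(K)=1-\Delta_w$. We may assume that this is positive. For any $J$ and any $J'\in K$, coarse graining gives

$$2D(\mu_J\|\mu_{J'})=D(\mu_J^{\otimes2}\|\mu_{J'}^{\otimes2})\ge\sum_B\Big[X_J(B)\log\frac{X_J(B)}{X_{J'}(B)}-X_J(B)+X_{J'}(B)\Big].$$

Every term of this form is nonnegative, including the omitted one for the complement of the window. Since $X_{J'}(B)\le\kappa w$, a bin with $X_J(B)\ge\delta$ contributes at least $X_J(B)\log[H/(e\kappa)]$. The Lemma now gives Eq. (2).

To prove Eq. (3) we must recover the factor of two lost by using two replicas. We first do so over a bounded range of scales, and then extend the bound to all scales by log-concavity.

Put $\bar I=\min(I_\delta,1/2)$. Choose $\lambda\ge1$ with $2(9+4\lambda)\le e^{\eta\lambda}$, and let $m=\lceil e^{2\lambda/\delta}\rceil$. Let $A_J$ be the union of the $m$ heaviest bins of $X_J$. Ties are broken in a fixed order, and all bins are taken if there are fewer than $m$. Put $U_J=X_J(A_J)$. We claim that

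$$\pi[U_J\le s]\le8s^{I_\delta},\qquad e^{-\lambda}\le s\le1.\tag{9}$$

Let $K_0=\{U_J\le s\}$, which we may assume has positive probability, and now let

$$K=K_0\cap\{R_J(A_J)\le2s\}.$$

By Eq. (5), $E_\pi[1_{K_0}R_J(A_J)]\le s\,\pi(K_0)$. Markov's inequality then gives $\pi(K)\ge\pi(K_0)/2$.

Let $L_J$ be the union of the bins with $X_J(B)\ge\delta$. For any $J$ and any $J'\in K$, there are two cases.

(i) If $L_J\subset A_{J'}$, then $R_{J'}(L_J)\le2s$. Equation (7) gives

$$D(\mu_J\|\mu_{J'})\ge R_J(L_J)\log(1/s)-\log4.\tag{10}$$

(ii) Otherwise some bin with $X_J(B)\ge\delta$ is not among the $m$ heaviest bins of $X_{J'}$, so $X_{J'}(B)\le1/m$. Equation (7) for two replicas gives

$$2D(\mu_J\|\mu_{J'})\ge\delta\log m-\log2\ge2\lambda-\log2.$$

Since $\lambda\ge\log(1/s)$ and $R_J(L_J)\le1$, Eq. (10) holds in this case too.

By Eq. (5), $E_\pi R_J(L_J)=I_\delta$. The Lemma gives $\pi(K)\le4s^{I_\delta}$, which proves Eq. (9).

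Next, enlarge $\pi$ by an independent exponential variable $\mathcal E$ of mean one. Put

$$u=\log(\mathcal E/Z_J),\qquad G(S)=e^{u-\mathcal H_J(S)/T}=\mathcal E\mu_J(S).$$

In the coordinates $(J,u)$ the joint density is

$$2^N\rho(J)\,G(\mathbf 1)\exp\Big[-\sum_SG(S)\Big].$$

It is log-concave, because each $\log G(S)$ is linear in $(J,u)$.

The quantity $e^b\mathcal E^2U_J$ is the maximum, over unions $A$ of at most $m$ bins, of

$$\sum_{S,S':\,q(S,S')\in A}e^bG(S)G(S').$$

It is therefore convex in $(J,u,b)$. Marginals of log-concave functions are log-concave [10], so

$$F(b)=\pi[\mathcal E^2U_J\le e^{-b}]$$

is log-concave in $b$.

We have $F(0)\ge\pi[\mathcal E\le1]>1/2$. To bound $F(\lambda)$, split according to whether $\mathcal E<e^{-\lambda/2}$, $e^{-\lambda/2}\le\mathcal E\le1$, or $\mathcal E>1$. Equation (9) and $2\bar I\le1$ give

$$F(\lambda)\le e^{-\lambda/2}+8e^{-\lambda\bar I}\Big(\int_{e^{-\lambda/2}}^1\frac{dy}{y}+1\Big)\le(9+4\lambda)e^{-\lambda\bar I}.$$

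By the choice of $\lambda$, $F(\lambda)/F(0)\le e^{-\lambda(\bar I-\eta)}$. Log-concavity then implies, for all $b\ge\lambda$,

$$F(b)\le F(0)\big[F(\lambda)/F(0)\big]^{b/\lambda}\le e^{-b(\bar I-\eta)}.$$

An unpeaked sample has $U_J\le m\kappa w$, and the event $\mathcal E\le1$ is independent of $J$. Hence $1-\Delta_w\le2F(b)$ with $b=-\log(m\kappa w)$. If $b\ge\lambda$, this yields

$$1-\Delta_w\le2\sqrt m\,(\kappa w)^{\bar I-\eta}.$$

If $b<\lambda$, then $(\kappa w)^{\bar I-\eta}\ge(\kappa w)^{1/2}\ge(me^\lambda)^{-1/2}$. In both cases Eq. (3) holds with $C=2\sqrt{me^\lambda}$. ∎

*Proof of Theorem 1.*— We show that the atom at $q_{\rm EA}$ forces the limiting overlap distribution of almost every sample to consist entirely of atoms. We then apply Eq. (3).

It suffices to prove Eq. (1), with $C$ depending only on $p$ and $\eta$, along subsequences on which the law of the overlap array of infinitely many replicas converges. By compactness, every subsequence contains such a subsequence. The limiting array is symmetric, positive semidefinite, and invariant in law under permutations of the replicas. The Dovbysh-Sudakov theorem [12] represents its off-diagonal entries as $v^l\cdot v^{l'}$. Here $v^1,v^2,\dots$ are independent samples from a random probability measure $\mathcal G$ on the unit ball of a separable Hilbert space.

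Joint moments of integrals of continuous functions against $X_J$ are replica averages. By Eq. (4), the same holds for $R_J$ under $\pi$. Both random measures therefore converge in distribution in the weak topology. The limit $X_\infty$ is the law of $v^1\cdot v^2$ given $\mathcal G$. The limit $R_\infty$ is the law of $v^1\cdot v^2$ given $\mathcal G$ and $v^1$.

For $t>0$, let $A_t=\{|q|\ge q_{\rm EA}-t\}$. This set contains a neighborhood of $\pm q_{\rm EA}$, so $\liminf[X_J(A_t)]_{\rm av}\ge p$. It is also closed, so the set of measures $\{\nu:\nu(A_t)<s\}$ is weakly open. Equation (8) thus passes to the limit and gives ${\rm Prob}[R_\infty(A_t)<s]\le2s^p$. Letting $t\downarrow0$,

$${\rm Prob}\big[R_\infty\{|q|\ge q_{\rm EA}\}<s\big]\le2s^p,\qquad0<s\le1.\tag{11}$$

The next geometric step is as in Ref. [7]. Almost surely, every $v$ in the support of $\mathcal G$ has $\|v\|^2\le q_{\rm EA}$. Otherwise two samples from a small ball around $v$ would have overlap above $q_{\rm EA}$, contrary to the definition of $q_{\rm EA}$. By the Cauchy-Schwarz inequality, $|v\cdot v^1|\ge q_{\rm EA}$ then forces $v=\pm v^1$. Equation (11) therefore gives

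$${\rm Prob}\big[\mathcal G\{v^1,-v^1\}<s\big]\le2s^p.$$

With probability at least $1-4s^p$, both $\{\pm v^1\}$ and $\{\pm v^2\}$ have $\mathcal G$-weight at least $s$. On that event $X_\infty\{\pm v^1\cdot v^2\}\ge s^2$. Since $X_\infty$ is symmetric, $v^1\cdot v^2$ is then an atom of $X_\infty$ of weight at least $a=s^2/2$. Consequently, the atoms of weight at least $a$ inside the window carry a mean weight of at least $I-4s^p$.

Choose $s\le1$ with $4s^p\le\eta/4$, and put $\delta=a\eta/8$. These numbers depend only on $p$ and $\eta$. Fix the coarse histogram, and use Skorokhod's representation to make $X_J\to X_\infty$ almost surely.

Surround the at most $1/a$ atoms just described by disjoint open intervals inside the window, each shorter than $w$. The lower limit of the $X_J$-weight of these intervals is at least the total weight of the atoms. The intervals meet at most $2/a$ bins. Among those bins, the ones lighter than $\delta$ carry at most $2\delta/a=\eta/4$ in total. Fatou's lemma gives

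$$\liminf_{N\to\infty}I_\delta\ge I-\eta/2.$$

Equation (3), with $\eta/3$ in place of $\eta$, now proves Eq. (1).

For the raw histogram, note that when $Nw\ge2$ a coarse bin contains at most $Nw/2+1\le Nw$ allowed overlaps. If each has weight at most $2\kappa/N$, the bin has weight at most $2\kappa w$. Hence

$$1-\Delta(q_0,\kappa)\le1-\Delta_w(q_0,2\kappa).$$

If $I>0$, take $\eta<\min(I,1/2)$ in Eq. (1), and let $N\to\infty$ and then $w\to0$. This gives $\Delta\to1$. If $I=0$, Markov's inequality gives $\Delta_w\le I(q_0)/(\kappa w)\to0$ at fixed $w$. ∎

*Optimality.*— Consider the SK model with coupling variance $1/N$ and $T<1$. Aronow and Lopatto [8] prove that its overlap array converges and that $P$ is the Parisi measure. They also prove that the limiting absolute overlaps are ultrametric and obey the Ghirlanda-Guerra identities: given the overlaps of the first $l$ replicas, $|q_{1,l+1}|$ has law

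$$\frac1l\Big(P+\sum_{j=2}^l\delta_{|q_{1j}|}\Big).$$

Lopatto [13] proves that $P$ has support $[0,q_{\rm EA}]$, a density on $[0,q_{\rm EA})$, and an atom at $q_{\rm EA}$. Theorem 1 therefore applies for $0<q_0<q_{\rm EA}$, with $0<I<1$. The following routine calculation gives the opposite bound, with the mean-field power underlying Ref. [2].

For $0\le k<n$, let $r_k$ be the $R_\infty$-weight of $kw\le|q|<(k+1)w$, and let $\theta_k$ be its $P$-weight. The identities describe a Pólya urn, so [14] the $r_k$ have the Dirichlet density

$$\frac{(1-\sum_kr_k)^{-I}}{\Gamma(1-I)}\prod_k\frac{r_k^{\theta_k-1}}{\Gamma(\theta_k)}.$$

By ultrametricity, either $|q_{23}|$ equals one of $|q_{12}|$ and $|q_{13}|$, or these two are equal and smaller than $|q_{23}|$. Every bin therefore has $X_\infty$-weight at most $2r_k+\sum_jr_j^2\le3\max_jr_j$.

For $\kappa q_0\le3$, the cube $\{\max_kr_k<\kappa w/3\}$ lies in the simplex. Integrate the density over this cube, using $(1-\sum_k r_k)^{-I}\ge1$ and $\Gamma(1+\theta_k)\le1$. The bin edges carry no weight in the limit, so

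$$\liminf_{N\to\infty}\,[1-\Delta_w(q_0,\kappa)]\ge\frac{(\kappa w/3)^I}{\Gamma(1-I)}.$$

Thus the exponent $I$ in Eq. (1) cannot be increased. For $I\le1/2$, no model covered by Theorem 1 has a smaller exponent than the SK model with the same $I$.

The atom at $q_{\rm EA}$ cannot be dropped from Theorem 1 for general graphs. Take disjoint chains of lengths $1,2,4,\dots,2^{k-1}$, so that $N=2^k-1$. Choose the variances so large that, with probability tending to one, the excited states have total Gibbs weight $o(1/N)$. The ground-state overlaps $N^{-1}\sum_j\pm2^j$ are uniform on the allowed values. The raw histogram then tends uniformly to $1/2$. Hence $I=q_0$ for $0<q_0<1$, yet $\Delta\to0$ for every $\kappa>1/2$.

Our results have limits. They do not decide whether $I>0$ in three dimensions, and they do not establish ultrametricity. They do not show that the inner peaks sharpen at the same rate as the peak at $q_{\rm EA}$, as Ref. [2] assumes. The constants in Eqs. (1) and (3) are too large for comparison with existing simulations. Bimodal couplings are not covered.

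In conclusion, for the Gaussian EA model a $\delta$ function at $q_{\rm EA}$ and a nonzero limit of $I(q_0)$ force sharp small-overlap peaks in almost every sample. Given that $\delta$ function, either the plateau in $\Delta$ or the constancy of $I(q_0)$ reported in Refs. [1,3] is a finite-size effect.
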